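\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Stacks}{Stacks}

\title[On the motivic class of a norm-one torus]{On the motivic class of a norm-one torus: a short proof of Scavia's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

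\begin{abstract}
Over any field of characteristic zero that has a biquadratic extension, Scavia found a torus $G$ and a finite \'etale group scheme $A$ whose classifying stacks are stably rational, although $\set{BG}\set{G}\neq 1$ and $\set{BA}\neq 1$ in the Grothendieck ring of stacks. We give a short proof of both results. Modulo the stacks that are defined over a quadratic extension, an elementary count shows that $\set{BG}\set{G}$ and $\set{BA}$ are both equal to $(\L^2+1)/(\L+1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero. All stacks in this note are algebraic, of finite type over $F$, and have affine stabilizers. Ekedahl's ring $K_0(\Stacks_F)$ \cite{ekedahl} has one additive generator $\set{X}$ for each stack $X$ up to equivalence, and its multiplication comes from the product of stacks. With $\L:=\set{\A^1}$, the relations are $\set{X}=\set{Y}+\set{X\setminus Y}$ for $Y$ closed in $X$, and $\set{W}=\L^n\set{X}$ for a vector bundle $W\to X$ of rank $n$.

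For a linear algebraic group $H$, point counts over finite fields suggest that $\set{BH}=\set{H}^{-1}$ if $H$ is connected, and that $\set{BH}=1$ if $H$ is finite. The first formula holds, for instance, for $\operatorname{GL}_n$ \cite{ekedahl}, for $\operatorname{PGL}_2$ \cite{bergh} and for the split groups $\operatorname{SO}_n$ \cite{talpovistoli}. The second holds for symmetric groups, but fails for some of the counterexamples to Noether's problem \cite{ekedahlfinite}. This raised the question whether the formulas hold when $BH$ is \emph{stably rational}, that is, when $H$ has a generically free representation with stably rational quotient. Scavia showed that they need not \cite[Theorems 1.5 and 1.6]{scavia}.

\begin{thm}[Scavia]\label{torus}
Let $E_1\neq E_2$ be quadratic subextensions of a biquadratic field extension of $F$, and let $G:=R^{(1)}_{E_1\times E_2/F}(\Gm)$ be the norm-one torus of the algebra $E_1\times E_2$. Then
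\begin{enumerate}[label=(\alph*)]
\item $BG$ is stably rational;
\item $\set{BG}\set{G}\neq 1$ in $K_0(\Stacks_F)$.
\end{enumerate}
\end{thm}

\begin{thm}[Scavia]\label{finite}
For $G$ as in Theorem \ref{torus}, let $A:=G[2]$. Then
\begin{enumerate}[label=(\alph*)]
\item $BA$ is stably rational;
\item $\set{BA}\neq 1$ in $K_0(\Stacks_F)$.
\end{enumerate}
\end{thm}

The proof in \cite{scavia} first determines $\set{G}$ and $\set{BG}$ exactly. This uses character lattices, dual tori, Voskresenski\u{\i}'s criterion for stable rationality, special groups, and a Galois twist of a compactification of $\Gm^2$. The resulting formulas are then compared in a modular representation ring by means of the Krull--Schmidt theorem. The later treatments known to us rest on the same computation: \cite[\S 8]{scavianoether} gives another deduction of Theorem \ref{finite} from Theorem \ref{torus}, and \cite[Proposition 5.2]{scaviatate} extends both theorems to perfect fields of odd characteristic, a case we do not consider.

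Our proof needs none of the tools just listed. The idea is to discard every stack on which some non-square of $F$ acquires a square root. Such stacks span an ideal $I$. Modulo $I$, a pair of conjugate lines counts as a single point, and one reads off from the equation of $G$ that
\[\set{BG}\set{G}\equiv\set{BA}\equiv\frac{\L^2+1}{(\L+1)^2}\pmod I.\]
It remains to see that $2\notin I$. For this we use the rank of the map from Galois invariants to Galois coinvariants in mod $2$ cohomology.

We share with \cite{scavia} the use of Ekedahl's localization theorem, Bittner's presentation, and mod $2$ \'etale cohomology. Indeed, our invariant is a numerical specialization of Ekedahl's refined Euler characteristic \cite[\S 3]{ekedahl}, in the form given in \cite[\S 4]{scavia}. Computing $\set{BH}$ by cutting up a representation is a standard method \cite{bergh,ekedahlfinite,talpovistoli}. The passage to the quotient by $I$ is an elementary analogue of constructions of Bachmann \cite{bachmann} and Vishik \cite{vishik}, which annihilate the motives of anisotropic varieties; their results are not used here.

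Section \ref{prelim} introduces $I$, Section \ref{classes} contains the count, and Section \ref{euler} shows that $2\notin I$. The two theorems are deduced in Sections \ref{prooftorus} and \ref{prooffinite}.

\section{Preliminaries}\label{prelim}

We use two general facts about Grothendieck rings, valid over every field $F$ of characteristic zero. Varieties need not be geometrically connected.

\begin{thm}[{Ekedahl \cite[Theorem 1.2]{ekedahl}}]\label{localization}
The ring $K_0(\Stacks_F)$ is obtained from the Grothendieck ring of varieties $K_0(\Var_F)$ by inverting $\L$ and $\L^n-1$ for all $n\geq 1$.
\end{thm}

In particular, $\L$, $\L-1$ and $\L+1$ are units of $K_0(\Stacks_F)$.

\begin{thm}[{Bittner \cite[Theorem 3.1]{bittner}}]\label{presentation}
The group $K_0(\Var_F)$ is generated by the classes of smooth connected projective varieties, with defining relations $\set{\emptyset}=0$ and
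\[\set{\widetilde X}-\set{D}=\set{X}-\set{Y},\]
where $\widetilde X$ is the blow-up of $X$ along a smooth connected closed subvariety $Y$, and $D$ is the exceptional divisor.
\end{thm}

Call a stack \emph{negligible} if it has an $F$-morphism to $\Spec F'$ for some quadratic field extension $F'/F$. Let $I\subseteq K_0(\Stacks_F)$ be the subgroup generated by the classes of negligible stacks. It is an ideal, since the product of a negligible stack with any stack is negligible. The symbol $\equiv$ will denote congruence modulo $I$.

For $c\in F^\times$, let $Z_c\subseteq\A^2$ be the curve $x_0^2=cx_1^2$.

\begin{lemma}\label{lines}
If $c$ is not a square in $F$, then $\set{Z_c}\equiv 1$.
\end{lemma}

\begin{proof}
On $Z_c\setminus 0$ the function $x_0/x_1$ is regular and has square $c$. It therefore defines a morphism $Z_c\setminus 0\to\Spec F(\sqrt c)$.
\end{proof}

\section{The classes of $G$ and $BG$ modulo $I$}\label{classes}

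Write $E_1=F(\sqrt a)$ and $E_2=F(\sqrt b)$. The hypothesis of Theorem \ref{torus} says that none of $a$, $b$, $b/a$ is a square in $F$. Let $V_1$ and $V_2$ be the affine planes underlying $E_1$ and $E_2$, with points $x=x_0+x_1\sqrt a$ and $y=y_0+y_1\sqrt b$, and norms
\[N_1(x)=x_0^2-ax_1^2,\qquad N_2(y)=y_0^2-by_1^2.\]
The group of units of $E_1\times E_2$ is the torus
\[R:=(V_1\setminus Z_a)\times(V_2\setminus Z_b),\]
which acts linearly on $V_1$ and on $V_2$ by multiplication. By definition, $G$ is the kernel of the homomorphism $R\to\Gm$, $(x,y)\mapsto N_1(x)N_2(y)$. Over an algebraic closure $\cl F$, this is the product map $\Gm^4\to\Gm$. Thus $G$ is a torus of dimension $3$, and $R/G\cong\Gm$.

\begin{prop}\label{classG}
The variety $G$ is rational, and $\set{G}\equiv(\L-1)(\L^2+1)$.
\end{prop}

\begin{proof}
Let $C\subseteq V_1\times V_2$ be the cone $N_1(x)=N_2(y)$. The map $(x,y)\mapsto(x,y^{-1})$ identifies $G$ with $C\setminus(Z_a\times Z_b)$. In terms of $u:=x_0+y_0$ and $v:=x_0-y_0$, the equation of $C$ is
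\[uv=ax_1^2-by_1^2.\]
Solving for $v$ shows that the locus $u\neq 0$ in $C$ is isomorphic to $\Gm\times\A^2$. This open set contains the identity of $G$, so $G$ is rational. The locus $u=0$ is $\A^1\times Z_{b/a}$. By Lemma \ref{lines},
\[\set{G}=(\L-1)\L^2+\L\set{Z_{b/a}}-\set{Z_a}\set{Z_b}\equiv(\L-1)\L^2+\L-1.\qedhere\]
\end{proof}

The next proposition will be applied to both $G$ and $A$. Part (b) is a weak form of \cite[Proposition 2.9]{bergh}, which we prove directly.

\begin{prop}\label{classBH}
Let $H$ be a closed subgroup of $R$.
\begin{enumerate}[label=(\alph*)]
\item If $R/H$ is rational, then $BH$ is stably rational.
\item $(\L^2-1)^2\set{BH}\equiv\set{R/H}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The group $H$ acts freely on the dense open subset $R$ of the representation $V_1\times V_2$, with quotient $R/H$.

(b) Let $U:=(V_1\setminus 0)\times(V_2\setminus 0)$. The stacks $[(V_1\times V_2)/H]$ and $[V_i/H]$ are vector bundles over $BH$ of ranks $4$ and $2$. By inclusion and exclusion,
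\[\set{[U/H]}=(\L^4-2\L^2+1)\set{BH}.\]
On the other hand, $U$ is the disjoint union of the $H$-stable locally closed subsets
\[R,\qquad (Z_a\setminus 0)\times(V_2\setminus 0),\qquad (V_1\setminus Z_a)\times(Z_b\setminus 0).\]
The functions $x_0/x_1$ on the second and $y_0/y_1$ on the third are square roots of $a$ and $b$, respectively. They are locally constant over $\cl F$, hence invariant under the connected group $R$. So they descend to the quotient stacks of these two subsets by $H$, which are therefore negligible. Thus $\set{[U/H]}\equiv\set{R/H}$.
\end{proof}

\section{A numerical Euler characteristic}\label{euler}

Let $\Gamma:=\Gal(\cl F/F)$. For a finite-dimensional representation $M$ of $\Gamma$ over $\F_2$, let $r(M)$ be the rank of the natural map
\[M^\Gamma\longrightarrow M_\Gamma:=M/\langle\sigma m-m:\sigma\in\Gamma,\ m\in M\rangle.\]
Clearly $r(M\oplus M')=r(M)+r(M')$ and $r(\F_2)=1$. For a smooth projective $F$-variety $X$, write $H^n(X):=H^n_{\text{\'et}}(X\times_F\cl F,\F_2)$ and set
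\[\chi(X):=\sum_{i\geq 0}r\bigl(H^{2i}(X)\bigr)\,t^i\in\Z[t].\]

We recall the projective bundle and blow-up formulas \cite[Expos\'e VII]{sga5}. Let $X$ and $Y$ be smooth and projective. If $W$ is a vector bundle of rank $c\geq 1$ on $Y$, and if $\widetilde X$ is the blow-up of $X$ along a closed embedding $Y\subseteq X$ of codimension $c$, then
\begin{equation}\label{formulas}
H^n(\P(W))\cong\bigoplus_{j=0}^{c-1}H^{n-2j}(Y),\qquad
H^n(\widetilde X)\cong H^n(X)\oplus\bigoplus_{j=1}^{c-1}H^{n-2j}(Y).
\end{equation}
These are isomorphisms of $\Gamma$-modules: they are given by pull-backs, Gysin maps and Chern classes defined over $F$, and the usual Tate twists are trivial because $\Gamma$ acts trivially on $\mu_2=\set{\pm1}$.

\begin{prop}\label{two}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The assignment $\set{X}\mapsto\chi(X)$ extends to a homomorphism of additive groups $\chi:K_0(\Stacks_F)\to\Q(t)$ with $\chi(1)=1$ and $\chi(\L\xi)=t\chi(\xi)$ for all $\xi$.
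\item $\chi(I)=0$. In particular, $2\notin I$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The function $\chi$ is additive on disjoint unions. For a blow-up as in Theorem \ref{presentation}, with center of codimension $c\geq 1$, the formulas (\ref{formulas}) give
\[\chi(D)=\sum_{j=0}^{c-1}t^j\chi(Y),\qquad \chi(\widetilde X)=\chi(X)+\sum_{j=1}^{c-1}t^j\chi(Y).\]
Hence $\chi$ respects Bittner's relations and defines an additive map $K_0(\Var_F)\to\Z[t]$ with $\chi(1)=1$. Since $\chi(\P^1\times X)=(1+t)\chi(X)$ by (\ref{formulas}), this map is $\Z[t]$-linear when $t$ acts on $K_0(\Var_F)$ as $\L$. Now invert $t$ and all $t^n-1$, and apply Theorem \ref{localization}.

(b) Let $F'/F$ be a quadratic field extension. Regarding an $F'$-stack as an $F$-stack gives a $\Z[t]$-linear map $K_0(\Stacks_{F'})\to K_0(\Stacks_F)$, and we must show that $\chi$ vanishes on its image. By Theorems \ref{localization} and \ref{presentation} over $F'$, every element of the source becomes an integral combination of classes of smooth projective $F'$-varieties after multiplication by a non-zero polynomial in $t$. As $\Q(t)$ is a field, it suffices to prove that $\chi(X)=0$ for such a variety $X$, regarded as a smooth projective $F$-variety.

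Choose $\sigma\in\Gamma$ acting non-trivially on $F'$. The scheme $X\times_F\cl F$ is the disjoint union of two parts, one for each $F$-embedding of $F'$ in $\cl F$, and $\sigma$ exchanges them. So $H^{2i}(X)=M\oplus M'$, where $\sigma$ exchanges the subspaces $M$ and $M'$. A $\Gamma$-invariant class must then have the form
\[m+\sigma m=\sigma m-m\qquad(m\in M),\]
and so it vanishes in the coinvariants. Hence $r(H^{2i}(X))=0$ for all $i$, and $\chi(X)=0$.

Finally, $\chi(2)=2\neq 0$ in $\Q(t)$, so $2\notin I$.
\end{proof}

\section{Proof of Theorem \ref{torus}}\label{prooftorus}

\begin{proof}[Proof of Theorem \ref{torus}]
Since $R/G\cong\Gm$, part (a) follows from Proposition \ref{classBH}(a). By Propositions \ref{classG} and \ref{classBH}(b),
\begin{equation}\label{product}
\set{BG}\set{G}\equiv\frac{(\L-1)\set{G}}{(\L^2-1)^2}\equiv\frac{\L^2+1}{(\L+1)^2}=1-\frac{2\L}{(\L+1)^2}.
\end{equation}
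The element $\L/(\L+1)^2$ is a unit, and $2\notin I$ by Proposition \ref{two}. Thus $\set{BG}\set{G}\not\equiv 1$, which proves (b).
\end{proof}

\begin{rmk}
The discrepancy in (\ref{product}) comes from the third quadratic field $F(\sqrt{b/a})$. If $b/a$ were a square, we would have $\set{Z_{b/a}}=2\L-1$, and the same count would give $\set{G}\equiv(\L-1)(\L+1)^2$ and $\set{BG}\set{G}\equiv 1$. Counting points over a finite field misses the discrepancy because there the ratio of two non-squares is always a square.
\end{rmk}

\section{Proof of Theorem \ref{finite}}\label{prooffinite}

We use the isomorphism $R/A\cong\Gm\times G$. It was obtained in \cite[\S 6]{scavia} from character lattices; here we give a formula for it.

\begin{proof}[Proof of Theorem \ref{finite}]
For $(x,y)\in R$, put $n:=N_1(x)N_2(y)$. Then $N_1(x^2/n)N_2(y^2)=1$, so we have a homomorphism
\[R\longrightarrow\Gm\times G,\qquad (x,y)\longmapsto\bigl(n,\,(x^2/n,\,y^2)\bigr).\]
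Its kernel is defined by $n=1$, $x^2=1$ and $y^2=1$, and so equals $A$. As $A$ is finite and both sides are tori of dimension $4$, we obtain $R/A\cong\Gm\times G$. This variety is rational by Proposition \ref{classG}, so (a) follows from Proposition \ref{classBH}(a). By Proposition \ref{classBH}(b) and the proof of Theorem \ref{torus},
\[\set{BA}\equiv\frac{(\L-1)\set{G}}{(\L^2-1)^2}\equiv\set{BG}\set{G}\not\equiv 1,\]
which proves (b).
\end{proof}

\end{document}
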